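\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thrm}[prp]{Theorem}
\newtheorem{lmm}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\Pexp}{\mathcal{P}\!\exp}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}

\begin{document}
\title{\textbf{Quantum multiform description of the AKNS hierarchy\\ and $R$-matrix}}
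\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caudrelier and Stoppato showed that the Lax form of the Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy has the rational classical $r$-matrix structure for a multi-time Poisson bracket, and that its zero curvature equations are multiform Hamilton equations. They left open the passage to the monodromy matrix and to a covariant canonical quantisation. We carry out both, for all the flows at once and for every $\hbar\neq0$. In suitable Darboux coordinates, neither the Lax form nor the multiforms need quantum corrections. We prove that: $(i)$ the normal ordered transition matrix along any path in multi-time is an operator on a dense domain in Fock space and satisfies the $RTT$ relation; $(ii)$ path independence of these operators is equivalent to the Tomonaga-Schwinger equation of the multiform, and both are equivalent to a multi-time Lieb-Liniger problem; $(iii)$ the $RTT$ relation and path independence extend to every simple Lie algebra, if quantum corrections are allowed. The classical theorems are recovered at leading order in $\hbar$.
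\end{abstract}

\section{Introduction}

The classical $r$-matrix first appeared as a step towards quantisation. For the nonlinear Schr\"odinger (NLS) equation, Sklyanin \cite{Sk} showed that the normal ordered transition matrix of the spatial Lax matrix obeys the $RTT$ relation, whose first order in $\hbar$ is the classical $r$-matrix bracket. Gutkin \cite{Gu} realised its entries as integral operators in Fock space. This construction singles out one independent variable. The NLS equation, however, belongs to the AKNS hierarchy \cite{AKNS}, whose times $x^0,x^1,x^2,\dots$ can be treated symmetrically \cite{FNR}. Each of them carries its own Poisson bracket, with the same $r$-matrix \cite{AC}.

Caudrelier and Stoppato \cite{CS} assembled these structures into one. From a Lagrangian multiform $\Lag$ for the whole hierarchy, they derived a multi-time Poisson bracket and a Hamiltonian multiform $\Ham=\sum_{j<k}H_{jk}\,dx^j\wedge dx^k$. Their Theorems 4.6 and 5.3 state that the Lax form $W$ satisfies
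\begin{equation}\label{CSthm}
\cpb{W_1(\lambda)}{W_2(\mu)}=[r_{12}(\lambda-\mu),W_1(\lambda)+W_2(\mu)]\,,\qquad
\sum_{j<k}\cpb{H_{jk}}{W}\,dx^j\wedge dx^k=W\wedge W\,,
\end{equation}
where $r(\lambda)=-P/\lambda$ and $P$ is the permutation. The second identity makes the multiform Hamilton equations equivalent to $dW=W\wedge W$. They asked about the place of the monodromy matrix in this picture, and named covariant canonical quantisation as the goal of their programme.

The classical Lagrangian multiform has since been generalised to a large class of ultralocal hierarchies \cite{CSV}. On the quantum side, the closest work after \cite{Sk,Gu} is that of Kundu, who treated the Lax matrix of the second flow by discretising the time axis \cite{Ku1}, and a higher order Lax matrix in \cite{Ku2}. Quantum time components of Lax pairs for lattice models are constructed in \cite{DF}. Lagrangian multiforms have been quantised for quadratic Lagrangians \cite{KN}. Recently, Yanagida \cite{Ya} obtained a closed quantum $2$-form for the KdV hierarchy, with coefficients in a vertex algebra. We know of no earlier quantisation of \eqref{CSthm} that covers all the times, or paths other than coordinate axes. Our main results are:
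\begin{enumerate}
\item For every path $\gamma$ in multi-time, the normal ordered exponential $T_\gamma(\lambda)={:}\Pexp\int_\gamma W(\lambda){:}$ of the \emph{classical} Lax form preserves a dense domain in Fock space and satisfies
\[
T_1(\lambda)T_2(\mu)R_{12}(\lambda-\mu)=R_{12}(\lambda-\mu)T_2(\mu)T_1(\lambda)\,,\qquad R=1+\hbar r\,.
\]
This is Theorem \ref{RTT}. The case of the $x^1$ axis is Sklyanin's theorem.
\item For a multi-time wave function, three conditions are equivalent: the Tomonaga-Schwinger equation given by the \emph{classical} multiform, path independence of the operators $T_\gamma$, and free equations of motion with Lieb-Liniger contact conditions. This is Theorem \ref{ZCE}.
\item Both identities \eqref{CSthm}, and the closure relation of $\Lag$, are the leading terms in $\hbar$ of the local identities behind these theorems.
\item The $RTT$ relation, the Tomonaga-Schwinger equation and path independence extend to the generalised AKNS hierarchy of every simple Lie algebra. This is Theorem \ref{general}.
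\end{enumerate}

Several ingredients come from elsewhere. Our coordinates are those of the Wakimoto realisation \cite{Wa}. The reduction of the $RTT$ relation to a local identity follows \cite{Sk}. Ordered exponentials with noncommuting coefficients are used as in the theory of continuous matrix product states \cite{VC,MK}. Encoding the interaction in a boundary condition goes back to \cite{LL}; see \cite{DK} for the higher charges. The variation of states with the surface carrying them is due to Tomonaga and Schwinger \cite{To,Sc}.

Section \ref{classical} rewrites the objects of \cite{CS} in polynomial coordinates, and Section \ref{fock} defines the quantum transition matrix. Sections \ref{Rsec} and \ref{Hsec} contain the two main theorems. Section \ref{limit} takes the classical limit and displays the first three times. Section \ref{simple} deals with other Lie algebras, and Section \ref{concl} lists open questions. Appendix \ref{yang} describes the algebra of contact conditions. The longer proofs are in Appendix \ref{proofs}.

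\section{The AKNS hierarchy and its multiforms in polynomial coordinates}\label{classical}

For a Laurent series $Z$ in $z^{-1}$, let $\Res_zZ$ be the coefficient of $z^{-1}$, let $Z_+$ be the polynomial part, and put $Z_-=Z-Z_+$. We always expand $(z-\lambda)^{-1}$ in powers of $z^{-1}$, so that $Z_+(\lambda)=\Res_zZ(z)/(z-\lambda)$. Matrix units are denoted by $E_{ij}$.

The phase space of \cite{CS} consists of the series $Q(z)=-i\varphi\sigma_3\varphi^{-1}$, where $\varphi=1+O(z^{-1})$ is a $2\times2$ matrix of determinant one. We write $Q=i-2i\Pi$ with $\Pi=\varphi E_{11}\varphi^{-1}$, and use the times $t^k=-2ix^k$, with $\partial_k=\partial/\partial t^k$. A point $t$ of multi-time has real coordinates $x^k$, finitely many of them nonzero. After dropping the closed scalar form $i\sum\lambda^kdx^k$ from $W$, the objects of \cite{CS} are
\begin{gather}
W=\sum_{k\ge0}W^{(k)}dt^k\,,\qquad W^{(k)}(\lambda)=(z^k\Pi)_+(\lambda)\,,\qquad
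\omega^{(1)}_k=\Res_zz^k(\varphi^{-1}\delta\varphi)_{11}\,,\\
\sum_{j,k\ge0}\frac{H_{jk}}{z^{j+1}w^{k+1}}=-\frac{\Tr(\Pi(z)-\Pi(w))^2}{2(z-w)}\,,\qquad
L_{jk}=\omega^{(1)}_k(\partial_j)-\omega^{(1)}_j(\partial_k)-H_{jk}\,.
\end{gather}
Here $H_{jk}$ and $L_{jk}$ are the coefficients of $dt^j\wedge dt^k$ in $\Ham$ and $\Lag$. The symplectic multiform is $\Omega=\sum_k\delta\omega^{(1)}_k\wedge dt^k$.

Multiplying $\varphi$ on the right by a diagonal series changes $\omega_k^{(1)}$ and $\Lag$ by exact forms only. We may therefore take
\[
\varphi=\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&-v\\0&1\end{pmatrix},\qquad
u(z)=\sum_{a\ge1}u_az^{-a}\,,\quad v(z)=\sum_{a\ge1}v_az^{-a}\,,
\]
with $u_a=v_a=0$ for $a\le0$. Define
\begin{gather}
N(z)=\begin{pmatrix}1&0\\u&0\end{pmatrix},\qquad M(z)=\begin{pmatrix}-u&1\\-u^2&u\end{pmatrix},\qquad
\sum_{a\ge1}X_a(\lambda)z^{-a}=\frac{M(z)}{z-\lambda}\,,\label{defX}\\
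K^{(k)}=(z^kN)_+(\lambda)=\lambda^kE_{11}+\theta^{(k)}E_{21}\,,\qquad \theta^{(k)}=\sum_{a=1}^k\lambda^{k-a}u_a\,,\label{defK}\\
\sum_{a,b\ge1}c_{ab}\,z^{-a}w^{-b}=-\frac{(u(z)-u(w))^2}{z-w}\,,\qquad p_a^{(k)}=v_{k+1-a}\,.\label{defc}
\end{gather}
We collect these into the $1$-forms $K=\sum_kK^{(k)}dt^k$, $p_a=\sum_kp_a^{(k)}dt^k$ and $\Theta=\sum_ap_au_a$.

\begin{prp}
We have $\omega_k^{(1)}=\sum_ap_a^{(k)}\delta u_a$ and
\begin{equation}\label{WH}
W=K+\sum_ap_aX_a\,,\qquad
H_{jk}=\sum_a\big(p_a^{(j)}u_{a+k}-p_a^{(k)}u_{a+j}\big)+\sum_{a,b}p_a^{(j)}p_b^{(k)}c_{ab}\,.
\end{equation}
After subtraction of the exact form $d\Theta$, the Lagrangian multiform is
\begin{equation}\label{Lag}
\Lag=-\sum_au_a\,dp_a-\Ham\,.
\end{equation}
\end{prp}
\begin{proof}
The first column of $\varphi$ is $(1,u)^\top$ and the first row of $\varphi^{-1}$ is $(1-uv,v)$. Hence $\Pi=N+vM$ and $(\varphi^{-1}\delta\varphi)_{11}=v\,\delta u$, and
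\[
-\tfrac12\Tr(\Pi(z)-\Pi(w))^2=-(v(z)-v(w))(u(z)-u(w))-v(z)v(w)(u(z)-u(w))^2\,.
\]
It remains to extract coefficients, using
\begin{equation}\label{divdiff}
\frac{u(z)-u(w)}{z-w}=-\sum_{a,b\ge1}u_{a+b-1}z^{-a}w^{-b}\,.\qedhere
\end{equation}
\end{proof}

From now on $\Lag$ means \eqref{Lag}. The single-time brackets are $\{p_a^{(k)},u_b\}_k=\delta_{ab}$ for $a,b\le k$. The advantage of these coordinates is that $W$ is of first degree in the momenta.

\section{Fock space and the quantum transition matrix}\label{fock}

Fix $\hbar\in\C\setminus\{0\}$. We absorb the usual factor $i$ into $\hbar$. Let $\cT=\C\langle u_1,u_2,\dots\rangle$ be the free associative algebra. We read \eqref{defX}--\eqref{Lag} in $\cT$, the squares being squares of series. Every quadratic term is then symmetrically ordered.

\begin{dfn}
An element $\psi$ of $\cF$ is a family of continuous functions
\[
\psi[u_{a_1}(s_1)\cdots u_{a_n}(s_n)]\,,\qquad 1\ge s_1\ge\dots\ge s_n\ge0\,,\quad n\ge0\,,\quad a_i\ge1\,,
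\]
all of which vanish when $n$ is large enough. Keeping only the indices $a_i\le k$ defines the quotient $\cF_k$.
\end{dfn}

Extended by symmetry away from the diagonals, the elements of $\cF_k$ form a dense subspace of the bosonic Fock space over $L^2([0,1])\otimes\C^k$. We extend the notation multilinearly to $\psi[y_1(s_1)\cdots y_n(s_n)]$, where the $y_i$ are matrices with entries in $\cT$. A monomial placed at $s$ puts all its letters at $s$ in the written order, and matrices are multiplied in the written order. Thus $\frac12(u_au_b+u_bu_a)$ takes the mean of the two one-sided limits of the wave function on a diagonal.

For a continuous function $\chi$, the annihilation operator $\int\chi\hat u_a$ inserts $u_a(s)$ at its ordered place and integrates against $\chi(s)$. The creation operator is
\[
\Big(\int\chi\hat p_a\;\psi\Big)[u_{a_1}(s_1)\cdots u_{a_n}(s_n)]=-\hbar\sum_i\delta_{aa_i}\chi(s_i)\,\psi\Big[\prod_{j\ne i}u_{a_j}(s_j)\Big]\,.
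\]
These operators preserve $\cF$ and satisfy $[\hat p_a(s),\hat u_b(s')]=\hbar\,\delta_{ab}\delta(s-s')$.

A \emph{path} is a continuous, piecewise smooth map $\gamma$ from $[0,1]$ to the span of finitely many times $t^0,\dots,t^k$. Along it, $\hat p_a$ represents $p_a(\dot\gamma)$. If $\dot\gamma^k$ does not vanish, then $p_1(\dot\gamma),\dots,p_k(\dot\gamma)$ come from $v_1,\dots,v_k$ by an invertible triangular substitution. In that case $\cF_k$ is the canonical quantisation of the symplectic form $\int_\gamma\Omega$. Working in $\cF$ lets us treat all paths together.

For a $1$-form $B$ whose coefficients are matrices over $\cT$, put
\[
U_B(s,s')=\Pexp\int_{s'}^sB(\dot\gamma)=\sum_{m\ge0}\ \int_{s\ge\sigma_1\ge\dots\ge\sigma_m\ge s'}B(\dot\gamma)(\sigma_1)\cdots B(\dot\gamma)(\sigma_m)\,d^m\sigma\,.
\]
This series converges inside $\psi[\cdots]$. Indeed, only finitely many letters occur and $\psi$ kills long words, so the $m$-th term is $O(C^m/m!)$.

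Given finitely many numerical functions $p_a(s)$, the coherent covector
\[
\langle p|\psi\rangle=\psi\Big[\Pexp\Big(-\frac1\hbar\int_0^1\sum_ap_au_a\,ds\Big)\Big]
\]
satisfies $\langle p|\hat p_a(s)=p_a(s)\langle p|$. These covectors separate the points of $\cF$. Normal ordering means that creation operators act on the covector and annihilation operators on the vector. This leads to the following definition.

\begin{dfn}
The quantum transition matrix $T_\gamma(\lambda)={:}\Pexp\int_\gamma W(\lambda){:}$ is given by
\[
\langle p|T_\gamma(\lambda)\psi\rangle=\psi\Big[\Pexp\int_0^1\Big(K(\dot\gamma)+\sum_ap_aX_a-\frac1\hbar\sum_ap_au_a\Big)ds\Big]\,.
\]
\end{dfn}

Let $\rho:\cT\to\End\C^2\otimes\cT$ be the algebra homomorphism with
\begin{equation}\label{defrho}
\rho(u_a)=u_a-\hbar X_a(\lambda)\,.
\end{equation}
The exponent above is $K(\dot\gamma)-\hbar^{-1}\sum_ap_a\rho(u_a)$. Expanding in $p$, we obtain
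\begin{equation}\label{T}
(T_\gamma\psi)[y_1(s_1)\cdots y_n(s_n)]=\psi\big[U_K(1,s_1)\,\rho(y_1)(s_1)\,U_K(s_1,s_2)\cdots\rho(y_n)(s_n)\,U_K(s_n,0)\big]\,.
\end{equation}
This holds first for letters $y_i$, and then for all $y_i\in\cT$ because $U_K(s,s)=1$.

The right-hand side of \eqref{T} is continuous in the $s_i$ and entire in $\lambda$. Give $u_a$ and $E_{12}$ degree $1$, and $E_{21}$ degree $-1$. Then $K$ has degree $0$ and $\rho$ preserves degrees, so $T_\gamma$ changes the number of particles by at most one. Hence the entries of $T_\gamma(\lambda)$ are operators on $\cF$. They descend to $\cF_k$ when $\gamma$ involves only $t^0,\dots,t^k$.

Formula \eqref{T} attaches an operator to any such pair $(\rho,K)$, and this class of operators is closed under products. Subscripts $1,2$ denote auxiliary spaces, with spectral parameters $\lambda,\mu$. The map $\rho_2$ acts on the factor $\cT$ only.

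\begin{lmm}\label{product}
The product $T_1(\lambda)T_2(\mu)$ is given by \eqref{T} with $\rho$ and $K$ replaced by
\[
\rho_{12}=\rho_2\circ\rho_1\,,\qquad K_{12}=K_2+\rho_2(K_1)\,.
\]
\end{lmm}
\begin{proof}
Apply \eqref{T} for $T_1$ to the vector $T_2\psi$, expand the series $U_{K_1}$, and apply \eqref{T} for $T_2$. Each $\rho_1(y_i)$ becomes $\rho_{12}(y_i)$, each $K_1$ becomes $\rho_2(K_1)$, and each gap is filled by a series $U_{K_2}$. Between $s_i$ and $s_{i+1}$ we get the ordered integrals of all words in $K_2$ and $\rho_2(K_1)$, each once. Their sum converges absolutely and equals $U_{K_{12}}(s_i,s_{i+1})$.
\end{proof}

\section{Quantum $R$-matrix structure}\label{Rsec}

Let $R(\lambda)=1+\hbar r(\lambda)=1-\hbar P/\lambda$ and $\varsigma=e_1\otimes e_2-e_2\otimes e_1$. Define $\rho_{21}=\rho_1\circ\rho_2$ and $K_{21}=K_1+\rho_1(K_2)$.

\begin{thrm}[$R$-matrix structure along any path]\label{RTT}
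With $R_{12}=R_{12}(\lambda-\mu)$, we have the local identities
\begin{equation}\label{local}
\rho_{12}(y)R_{12}=R_{12}\rho_{21}(y)\quad(y\in\cT)\,,\qquad K_{12}R_{12}=R_{12}K_{21}\,.
\end{equation}
For every path $\gamma$, the matrix $T=T_\gamma$ satisfies, on the whole of $\cF$,
\begin{gather}
T_1(\lambda)T_2(\mu)R_{12}(\lambda-\mu)=R_{12}(\lambda-\mu)T_2(\mu)T_1(\lambda)\,,\label{rtt}\\
T_1(\lambda)T_2(\lambda-\hbar)\,\varsigma=\kappa(\lambda)\,\varsigma\,,\qquad
\varsigma^\top T_2(\lambda-\hbar)T_1(\lambda)=\kappa(\lambda)\,\varsigma^\top,\label{qdet}
\end{gather}
where $\kappa(\lambda)=\exp\int_\gamma\sum_k\lambda^kdt^k$.
\end{thrm}

The proof is in Appendix \ref{pRTT}. By \eqref{rtt}, the operators $\Tr T_\gamma(\lambda)$ commute for each path. By \eqref{qdet}, the quantum determinant records the displacement in multi-time. Written in components, the second identity in \eqref{qdet} gives a left inverse of the operator matrix $T$, and the first gives a left inverse of its transpose.

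\section{Quantum multiform description of the AKNS hierarchy}\label{Hsec}

\subsection{Multi-time wave functions}

Each path now carries a quantum theory. To compare different paths, we need states that are defined on all of them.

\begin{dfn}
A multi-time wave function $\Psi$ is a family of smooth functions $\Psi[u_{a_1}(t_1)\cdots u_{a_n}(t_n)]$ of $n$ independent points $t_1,\dots,t_n$ of multi-time, all of which vanish when $n$ is large enough. Its restriction $\Psi_\gamma\in\cF$ to a path is obtained by setting $t_i=\gamma(s_i)$.
\end{dfn}

Smoothness is meant on the span of any finite set of times, and no symmetry is imposed. We write $Z\approx0$ if $\Psi[\cdots Z(t)\cdots]=0$ for all $t$ and all other insertions. A derivative $\partial_k$ in $Z$ acts on the numerical coefficients and on the corresponding arguments of $\Psi$. The curvature of a $1$-form $B$ is
\[
F_{jk}(B)=\partial_jB^{(k)}-\partial_kB^{(j)}-[B^{(j)},B^{(k)}]\,.
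\]
The usual variation formula for a holonomy remains valid.

\begin{lmm}\label{stokes}
Let $\gamma_\epsilon$ be a family of paths with fixed end points, smooth in $\epsilon$. Inside $\Psi[\cdots]$, with any fixed insertions on the left and on the right,
\[
\frac{d}{d\epsilon}U_B(1,0)=\int_0^1U_B(1,s)\,F(B)(\partial_\epsilon\gamma,\partial_s\gamma)\,U_B(s,0)\,ds\,.
\]
\end{lmm}
\begin{proof}
Put $B_s=B(\partial_s\gamma)$ and $B_\epsilon=B(\partial_\epsilon\gamma)$. Termwise differentiation gives $\int U_B(1,s)\,\partial_\epsilon B_s\,U_B(s,0)\,ds$. Since $B_\epsilon$ vanishes at the ends, we may subtract the integral of
\[
\partial_s\big(U_B(1,s)B_\epsilon U_B(s,0)\big)=U_B(1,s)\big(\partial_sB_\epsilon+[B_\epsilon,B_s]\big)U_B(s,0)\,.\qedhere
\]
\end{proof}

\subsection{Quantum zero curvature equations as Tomonaga-Schwinger equations}

Let $v_a(t)$ be arbitrary smooth numerical functions. They define a coherent covector on each path, and $\langle p|\Psi_\gamma\rangle=\Psi[U(1,0)]$ with $U=U_{-\Theta/\hbar}$. The quantum form of the multiform Hamilton equations is the Tomonaga-Schwinger equation, which we write as an action principle:
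\begin{equation}\label{TS}
\hbar\frac{d}{d\epsilon}\langle p|\Psi_{\gamma_\epsilon}\rangle=\int_0^1\Psi\big[U(1,s)\,\Lag(\partial_\epsilon\gamma,\partial_s\gamma)\,U(s,0)\big]\,ds\,.
\end{equation}
The right-hand side is the matrix element of the normal ordered action $\int{:}\Lag{:}$ of the strip swept out by the path.

\begin{thrm}\label{ZCE}
For a multi-time wave function $\Psi$, the following are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{TS} holds for all $v$ and all families of paths with fixed end points.
\item[(b)] For all $k\ge0$ and $a,b\ge1$,
\begin{equation}\label{eom}
\partial_ku_a\approx-u_{a+k}\,,\qquad [u_a,u_b]\approx\hbar\,c_{ab}\,.
\end{equation}
\item[(c)] For $m=1,2$, with $T=T_\gamma$, every component
\[
\big(T_1(\lambda_1)\cdots T_m(\lambda_m)\Psi_\gamma\big)[u_{a_1}(s_1)\cdots u_{a_n}(s_n)]
\]
depends on $\gamma$ only through the points $\gamma(1),\gamma(s_1),\dots,\gamma(s_n),\gamma(0)$.
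\item[(d)] The same holds for all $m\ge1$.
\end{enumerate}
Moreover, for any two points $t',t''$ there is a matrix $T(t',t'';\lambda)$ of operators on the space of such $\Psi$ with
\[
T_\gamma(\lambda)\Psi_\gamma=(T(t',t'';\lambda)\Psi)_\gamma
\]
for every path $\gamma$ from $t''$ to $t'$. It satisfies \eqref{rtt} and \eqref{qdet}.
\end{thrm}

The proof is in Appendix \ref{pZCE}. The evolution equations in \eqref{eom} are linear, and the interaction is carried by the contact conditions $[u_a,u_b]\approx\hbar c_{ab}$. These play no role in Theorem \ref{RTT}, but path independence forces them.

\begin{remark}
The multiform \eqref{Lag} has the shape of a Poisson sigma model with Poisson tensor $c_{ab}$, twisted by linear flows. That this tensor gets quantised along a line is reminiscent of \cite{CF}. We do not use this analogy.
\end{remark}

\subsection{Solutions}

Put $\Psi_n=\Psi[u_1(t_1)\cdots u_1(t_n)]$, and let $\partial_k^{(i)}$ act on the point $t_i$.

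\begin{prp}
The solutions of \eqref{eom} correspond bijectively to the finite sequences $(\Psi_n)$ of smooth solutions of
\begin{equation}\label{LLeq}
\partial_k^{(i)}\Psi_n=-\big(-\partial_1^{(i)}\big)^k\Psi_n\,,\qquad
\big(\partial_1^{(i)}-\partial_1^{(i+1)}+\hbar\big)\Psi_n\Big|_{t_i=t_{i+1}}=0\,.
\end{equation}
\end{prp}
\begin{proof}
The first equation in \eqref{eom} says that $u_a\approx(-\partial_1)^{a-1}u_1$ and that the first equation in \eqref{LLeq} holds. Put $C_{ab}=[u_a,u_b]-\hbar c_{ab}$, and identify $u_au_b$ with $z_1^{a-1}z_2^{b-1}$. Then
\[
\sum_{a,b}C_{ab}z^{-a}w^{-b}=\frac{(z-w)(z_2-z_1+\hbar)}{(z-z_1)(z-z_2)(w-z_1)(w-z_2)}\,.
\]
So each $C_{ab}$ is a symmetric polynomial times $C_{12}=z_2-z_1+\hbar$. Differentiating in $t^k$ multiplies by $-(z_1^k+z_2^k)$, and these power sums generate the symmetric polynomials. Hence all the contact conditions follow from $C_{12}\approx0$, which is the second equation in \eqref{LLeq}.
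\end{proof}

In particular, for any distinct $z_1,\dots,z_n\in\C$, Theorem \ref{ZCE} applies to the Bethe wave function
\[
\Psi_n=\sum_{\sigma\in S_n}\ \prod_{i<j}\Big(1+\frac{\hbar}{z_{\sigma(i)}-z_{\sigma(j)}}\Big)\exp\Big(-\sum_{i,k}z_{\sigma(i)}^k\,t_i^k\Big)\,.
\]

\section{Recovering the classical results and the first three times}\label{limit}

In this section $\hbar$ is an indeterminate and the $v_a$ are commuting variables.

Put $W_{12}=W_2+\rho_2(W_1)=K_{12}+\hbar^{-1}\sum_ap_a(u_a-\rho_{12}(u_a))$, and define $W_{21}$ similarly. By \eqref{local}, $W_{12}R_{12}=R_{12}W_{21}$. If we let the $u_a$ commute, then
\[
W^{(k)}_{12}=W^{(k)}_1+W^{(k)}_2-\hbar\sum_{a=1}^k\frac{\partial W_1^{(k)}}{\partial u_a}\frac{\partial W_2^{(k)}}{\partial p_a^{(k)}}+O(\hbar^2)\,.
\]
The terms of order $\hbar$ give $\{W_1^{(k)},W_2^{(k)}\}_k=[r_{12},W_1^{(k)}+W_2^{(k)}]$ for every $k$. By \cite[Proposition 4.3]{CS}, this is the first identity in \eqref{CSthm}.

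For the second identity, take the elements $\ell_k$ of Lemma \ref{Ylemma} and put $\Xi_k=\ell_k+\sum_ap_a^{(k)}u_a$. By \eqref{WH} and \eqref{ell},
\begin{equation}\label{Xi}
\hbar H_{jk}=[\Xi_j,\Xi_k]\,,\qquad \rho(\Xi_k)=\Xi_k-\hbar W^{(k)}\,.
\end{equation}
Let $\nabla_j$ be the derivation in the $u_a$ induced by $\hbar^{-1}[\Xi_j,\cdot\,]$ at $\hbar=0$. We differentiate the first equation in \eqref{Xi} with respect to $v_b$, and we also apply $\rho$ to it. The leading terms are
\[
\frac{\partial H_{jk}}{\partial v_b}=\nabla_ju_{k+1-b}-\nabla_ku_{j+1-b}\,,\qquad
\sum_aX_a\frac{\partial H_{jk}}{\partial u_a}=\nabla_jW^{(k)}-\nabla_kW^{(j)}-[W^{(j)},W^{(k)}]\,.
\]
The derivative $\partial W^{(n)}/\partial u_{n+1-b}$ does not depend on $n\ge b$. So for $j<k$,
\[
\cpb{H_{jk}}{W}=\sum_{b=1}^k\frac{\partial H_{jk}}{\partial v_b}\frac{\partial W^{(k)}}{\partial u_{k+1-b}}-\sum_aX_a\frac{\partial H_{jk}}{\partial u_a}=[W^{(j)},W^{(k)}]\,,
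\]
which is the second identity in \eqref{CSthm}.

Finally, let $\partial_j$ act on the $v_a$ only. Then $[\hbar\partial_j+\Xi_j,\hbar\partial_k+\Xi_k]=-\hbar L_{jk}$, so the quantum Lagrangian multiform is a curvature and obeys the Bianchi identity. At $\hbar=0$, the Euler-Lagrange equations obtained by varying $v$ say that $\nabla_j$ is the flow of $u$ in the time $t^j$. The Bianchi identity then becomes the closure relation $d\Lag=0$ of \cite[Theorem 3.1]{CS}.

For the first three times, the Lax matrices are
\begin{gather*}
W^{(1)}=\begin{pmatrix}\lambda&v_1\\u_1&0\end{pmatrix},\qquad
W^{(2)}=\lambda W^{(1)}+\begin{pmatrix}-v_1u_1&v_2\\u_2&v_1u_1\end{pmatrix},\\
W^{(3)}=\lambda W^{(2)}+\begin{pmatrix}-v_1u_2-v_2u_1&v_3\\u_3-v_1u_1^2&v_1u_2+v_2u_1\end{pmatrix}.
\end{gather*}
On the $t^3$ axis, for instance, $v_3,v_2,v_1$ create the particles that $u_1,u_2,u_3$ annihilate. The contact conditions are
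\[
[u_1,u_2]\approx-\hbar u_1^2\,,\qquad[u_1,u_3]\approx-\hbar(u_1u_2+u_2u_1)\,,\qquad[u_2,u_3]\approx-\hbar u_2^2\,,
\]
and the Hamiltonian multiform has the coefficients
\begin{align*}
H_{12}&=-v_2u_2-v_1^2u_1^2\,,\\
H_{13}&=-v_3u_2-v_2u_3-v_1v_2u_1^2-v_1^2(u_1u_2+u_2u_1)\,,\\
H_{23}&=-v_3u_3+(v_1v_3-v_2^2)u_1^2-v_1v_2(u_1u_2+u_2u_1)-v_1^2u_2^2\,.
\end{align*}
The two NLS fields are $-2iv_1$ and $-2iu_1$. If all particles share the same $x^2$ and the times other than $x^1,x^2$ are frozen, \eqref{LLeq} gives the Schr\"odinger equation of the Lieb-Liniger gas with coupling $2i\hbar$.

\section{Extension to simple Lie algebras}\label{simple}

Let $\g$ be a complex simple Lie algebra, with Cartan subalgebra $\mathfrak h$ and invariant form $(\,,)$, and put $\langle\,,\rangle=\Res_z(\,,)$. Let $G_-$ be the group with Lie algebra $z^{-1}\g[[z^{-1}]]$. The generalised AKNS hierarchy has one time for each element $\xi$ of a basis of $\mathfrak h[z]$. For $\varphi\in G_-$, the objects of Section \ref{classical} become
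\begin{equation}\label{gcl}
W^{(\xi)}=(\Ad_\varphi\xi)_+\,,\qquad\omega_\xi^{(1)}=\langle\xi,\varphi^{-1}\delta\varphi\rangle\,,\qquad H_{\xi\eta}=\langle(\Ad_\varphi\xi)_+,\Ad_\varphi\eta\rangle\,.
\end{equation}
The letters $u_a$ of $\cT$ are now indexed by pairs $a=(\alpha,n)$, with $\alpha$ a positive root and $n\ge0$.

\begin{thrm}\label{general}
There are functions $u_a$, $p_a^{(\xi)}$ on $G_-$ such that $\omega^{(1)}_\xi-\sum_ap_a^{(\xi)}\delta u_a$ is exact. There are also elements $\cD_\xi u_a,\,c_{ab}\in\cT[\hbar]$ and, for each finite-dimensional module $V$ over the Yangian of $\g$, elements $K^{(\xi)},X_a\in\End V\otimes\cT[\lambda,\hbar]$, with the following properties.
\begin{enumerate}
\item At $\hbar=0$, the expressions
\[
K^{(\xi)}+\sum_ap_a^{(\xi)}X_a\,,\qquad
\sum_a\big(p_a^{(\eta)}\cD_\xi u_a-p_a^{(\xi)}\cD_\eta u_a\big)+\sum_{a,b}p_a^{(\xi)}p_b^{(\eta)}c_{ab}\,,
\]
evaluated on $G_-$, are $W^{(\xi)}(\lambda)$ acting in $V$, and $H_{\xi\eta}$. We use them to define $T_\gamma$ and $\Lag$ for $\hbar\ne0$.
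\item Let $\cF^0\subset\cF$ consist of the vectors that vanish on every insertion of $[u_a,u_b]-\hbar c_{ab}$. Its image is dense in the Fock space of any finite set of fields. The operators $T_\gamma$ preserve $\cF^0$. On $\cF^0$ they satisfy \eqref{rtt}, for any two modules $V,V'$ and any matrix $R$ with $\Delta(y)R=R\Delta^{\rm op}(y)$ on $V(\lambda)\otimes V'(\mu)$ for all $y$ in the Yangian.
\item Equation \eqref{TS} holds for arbitrary $1$-forms $p_a$ if and only if $\partial_\xi u_a\approx\cD_\xi u_a$ and $[u_a,u_b]\approx\hbar c_{ab}$. These conditions imply statement (d) of Theorem \ref{ZCE}.
\end{enumerate}
\end{thrm}

The proof is in Appendix \ref{pgen}. For irreducible $V$ and $V'$, an invertible rational $R(\lambda-\mu)$ as in (2) exists by Drinfeld's theorem \cite{Dr}; see also \cite[Section 1]{GTW}.

\section{Conclusions and perspectives}\label{concl}

The multiform description of the AKNS hierarchy admits a canonical quantisation in which no time is preferred. The linear bracket of the Lax form becomes the $RTT$ relation along every path. The equivalence between zero curvature equations and multiform Hamilton equations holds for every $\hbar\ne0$.

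Our statements are identities between operators on invariant dense domains. We make no claim about closability or adjoints, and it would be interesting to know on which paths the NLS reality conditions lead to a unitary theory. For general $\g$, we have not shown that the quantum corrections can be removed, nor that path independence implies the equations of motion. The trigonometric hierarchies of \cite{CSV} are a natural next case.

\appendix

\section{The algebra of contact conditions}\label{yang}

Let $I\subset\cT$ be the ideal generated by the $C_{ab}=[u_a,u_b]-\hbar c_{ab}$, and put $\cA=\cT/I$. Let $\cD_k$ be the derivation of $\cT$ with $\cD_ku_a=-u_{a+k}$. Everything in this appendix also holds over $\C[\hbar]$.

\begin{lmm}\label{Ylemma}
The algebra $\cA$ embeds in an algebra $Y$ on which \eqref{defrho} extends to a homomorphism $\rho:Y\to\End\C^2\otimes Y$. There are commuting elements $\ell_k\in Y$, $k\ge0$, such that
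\begin{equation}\label{ell}
[\ell_k,u_a]=\hbar\,\cD_ku_a\,,\qquad\rho(\ell_k)=\ell_k-\hbar K^{(k)}\,.
\end{equation}
Consequently $\cD_k$ and $\rho$ preserve $I$, and for all $y\in\cT$ we have, modulo $I$,
\begin{gather}
\cD_jK^{(k)}-\cD_kK^{(j)}-[K^{(j)},K^{(k)}]\equiv0\,,\label{flat}\\
\cE_k(y):=\cD_k\rho(y)-\rho(\cD_ky)-[K^{(k)},\rho(y)]\equiv0\,.\label{cov}
\end{gather}
\end{lmm}
\begin{proof}
Let $Y$ be the Yangian of $\mathfrak{gl}_2$. It is generated by the coefficients of a $2\times2$ matrix $G(z)=1+O(z^{-1})$, subject to $R_{00'}(z-w)G_0(z)G_{0'}(w)=G_{0'}(w)G_0(z)R_{00'}(z-w)$. In components,
\[
(z-w)[G_{ij}(z),G_{kl}(w)]=\hbar\big(G_{kj}(z)G_{il}(w)-G_{kj}(w)G_{il}(z)\big)\,.
\]
Give the coefficients of $z^{-n}$ degree $n$. The associated graded algebra is the polynomial ring in the generators \cite[Section 1.4]{Mo}.

Put $u=G_{21}G_{11}^{-1}$. The relations give $[G_{11}(z),G_{11}(w)]=0$ and
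\begin{equation}\label{conj}
G_{11}(z)\,u(w)\,G_{11}(z)^{-1}=u(w)+\hbar\,\frac{u(z)-u(w)}{z-w}\,.
\end{equation}
They also give $[G_{21}(z),G_{21}(w)]=0$, which by \eqref{conj} reads $C_{ab}=0$. We thus have a homomorphism $\cA\to Y$. Ordered monomials span $\cA$, since $c_{ab}$ has degree $a+b-1$. Their images are independent, since $u_a$ is the $a$-th coefficient of $G_{21}$ plus a polynomial in generators of smaller degree. So the homomorphism is injective.

By the Yang-Baxter equation, $G_0(z)\mapsto R_{01}(z-\lambda)G_0(z)$ defines a homomorphism $\rho$ on $Y$. The first column of $G$ is $(1,u)^\top G_{11}$. By the elementary identity \eqref{moeb} below, this $\rho$ agrees with \eqref{defrho}, and
\begin{equation}\label{rhoG}
\rho(G_{11}(z))=\Big(1-\frac{\hbar N(z)}{z-\lambda}\Big)G_{11}(z)
=\Gamma\Big(1-\frac{\hbar E_{11}}{z-\lambda}\Big)G_{11}(z)\,\Gamma^{-1}\,,\qquad\Gamma=1+u(\lambda)E_{21}\,.
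\end{equation}
The second equality follows from \eqref{conj}. In it, the coefficients of powers of $z$ are Laurent series in $\lambda^{-1}$.

Let $b_k$ be the polynomial with $\int_w^{w+\hbar}b_k=\hbar w^k$, so that
\begin{equation}\label{bern}
\Res_zb_k(z)\log\Big(1-\frac{\hbar}{z-w}\Big)=-\hbar w^k\,.
\end{equation}
The elements $\ell_k=\Res_zb_k(z)\log G_{11}(z)$ commute. By \eqref{conj} and \eqref{divdiff}, conjugation by $G_{11}(z)$ acts on the span of the $u_a$ as $1-\hbar/(z-\mathsf s)$, where $\mathsf su_a=u_{a+1}$. Taking logarithms and using \eqref{bern}, we get $[\ell_k,u_a]=-\hbar u_{a+k}$. In the same way, \eqref{rhoG} gives
\[
\rho(\ell_k)=\Gamma(\ell_k-\hbar\lambda^kE_{11})\Gamma^{-1}
=\ell_k+\hbar\big(\lambda^ku(\lambda)\big)_-E_{21}-\hbar\lambda^k\big(E_{11}+u(\lambda)E_{21}\big)=\ell_k-\hbar K^{(k)}\,.
\]
Finally, applying $\rho$ to $[\ell_j,\ell_k]=0$ gives \eqref{flat}, and applying it to $[\ell_k,y]=\hbar\cD_ky$ gives \eqref{cov}.
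\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{RTT}}\label{pRTT}

\emph{The identity for $\rho$.} Introduce a further auxiliary space $0$, in which the columns below are written. We have
\begin{equation}\label{moeb}
R_{01}(z-\lambda)\binom{1}{u(z)}=\binom{1}{\rho_1(u(z))}g_1\,,\qquad g=1-\frac{\hbar N(z)}{z-\lambda}\,.
\end{equation}
Indeed, the two components on the left are $g$ and $u-\hbar(E_{12}+uE_{22})/(z-\lambda)$, while $MN=0$ and $uN+M=E_{12}+uE_{22}$. Only the single series $u(z)$ occurs, so this calculation is valid over $\cT$.

Apply $\rho_2$ to \eqref{moeb} and multiply on the right by $g_2$. This gives
\[
\binom{A}{B}:=R_{01}(z-\lambda)R_{02}(z-\mu)\binom1u=\binom{1}{\rho_{12}(u)}\rho_2(g_1)g_2\,,
\]
so $\rho_{12}(u)=BA^{-1}$. Likewise $\rho_{21}(u)=B'A'^{-1}$, where $A',B'$ are defined with $R_{02}R_{01}$. The Yang-Baxter equation $R_{01}R_{02}R_{12}=R_{12}R_{02}R_{01}$ gives $AR_{12}=R_{12}A'$ and $BR_{12}=R_{12}B'$. The first identity in \eqref{local} follows for the generators, and hence on $\cT$.

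\emph{The identity for $K$.} Fix $k$, omit it from the notation, and put
\[
\overline Z=\Res_z\frac{z^kZ(z)}{(z-\lambda)(z-\mu)}\,.
\]
Then $K(\lambda)-K(\mu)=(\lambda-\mu)\overline N$, and
\[
K_{12}=K_1+K_2-\hbar\,E_{21}\otimes\overline M\,,\qquad K_{21}=K_1+K_2-\hbar\,\overline M\otimes E_{21}\,.
\]
Compare the powers of $\hbar$ in $K_{12}(1+\hbar r_{12})$ and $(1+\hbar r_{12})K_{21}$. The terms of order $\hbar^2$ agree because $(E_{21}\otimes\overline M)P=P(\overline M\otimes E_{21})$. Since $P$ commutes with $K_1(\mu)+K_2(\mu)$, we have $[r_{12},K_1+K_2]=-[P,\overline N\otimes1]$. So the terms of order $\hbar$ agree provided that
\[
[P,N\otimes1]=E_{21}\otimes M-M\otimes E_{21}\,.
\]
Now $N=E_{11}+uE_{21}$ and $M=E_{12}-u\sigma_3-u^2E_{21}$. The terms in $u^2$ cancel, and the remaining ones are the identities
\[
[P,E_{11}\otimes1]=E_{21}\otimes E_{12}-E_{12}\otimes E_{21}\,,\qquad[P,E_{21}\otimes1]=\sigma_3\otimes E_{21}-E_{21}\otimes\sigma_3\,.
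\]
This proves \eqref{local}. Relation \eqref{rtt} follows from Lemma \ref{product}, by moving $R_{12}$ through each factor in \eqref{T}.

\emph{The quantum determinant.} Let $\mu=\lambda-\hbar$. From $(P_{01}+P_{02})\varsigma=\varsigma$ and $P_{01}P_{02}\varsigma=-P_{02}\varsigma$ we get $R_{01}R_{02}\varsigma=(1-\hbar/(z-\lambda))\varsigma$. Hence $\rho_{12}(y)\varsigma=y\varsigma$ for all $y\in\cT$. A direct calculation gives $(N\otimes1-E_{21}\otimes M)\varsigma=\varsigma$, so
\[
K_{12}\varsigma=\big(K_1(\mu)+K_2(\mu)\big)\varsigma+\hbar\big(\overline N\otimes1-E_{21}\otimes\overline M\big)\varsigma
=\mu^k\varsigma+(\lambda^k-\mu^k)\varsigma=\lambda^k\varsigma\,.
\]
Lemma \ref{product} now gives the first identity in \eqref{qdet}. The second follows from it and \eqref{rtt}, because $R(\hbar)=1-P=\varsigma\varsigma^\top$.\qed

\subsection{Proof of Theorem \ref{ZCE}}\label{pZCE}

Put $S_{ka}=\partial_ku_a-\cD_ku_a$. Condition (b) says that $S_{ka}\approx0$ and $C_{ab}\approx0$. By \eqref{WH} and \eqref{Lag},
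\begin{equation}\label{defect}
Z_{jk}:=L_{jk}-\hbar F_{jk}(-\Theta/\hbar)=\sum_a\big(p_a^{(k)}S_{ja}-p_a^{(j)}S_{ka}\big)+\frac1\hbar\sum_{a,b}p_a^{(j)}p_b^{(k)}C_{ab}\,.
\end{equation}

\emph{(b)$\Rightarrow$(a).} This follows from \eqref{defect} and Lemma \ref{stokes}.

\emph{(a)$\Rightarrow$(b).} Suppose that $\gamma$ passes through $t=\gamma(s)$ in the direction $t^k$. Vary it in the direction $t^j$, in an arbitrarily small neighbourhood of $s$. By (a) and Lemma \ref{stokes},
\begin{equation}\label{pointwise}
\Psi\big[U(1,s)\,Z_{jk}(t)\,U(s,0)\big]=0\,.
\end{equation}
Choose indices $a_1,\dots,a_n$ and points $t_1,\dots,t_n$, distinct from each other and from $t$. Take $\gamma$ embedded, passing through these points and $t$ in any prescribed order, and running in the direction $t^{a_i}$ near $t_i$. Take $v$ supported in small disjoint neighbourhoods of the $n+1$ points. Near $t_i$, let $v_1=\epsilon_i\chi_i$ with $\chi_i$ a bump function, and let the other $v_a$ vanish. Along $\gamma$ we then have $\Theta=\epsilon_i\chi_iu_{a_i}dt^{a_i}$ near $t_i$. Near $t$, let $v$ be $\epsilon_0$ times an arbitrary function.

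Extract the coefficient of $\epsilon_0\epsilon_1\cdots\epsilon_n$ in \eqref{pointwise}, and let the $\chi_i$ tend to delta functions along $\gamma$. This shows that the first sum in \eqref{defect} vanishes in the presence of the insertions $u_{a_i}(t_i)$. By continuity, the points need not be distinct. Taking $k=j+a$ and only $v_{j+1}(t)\ne0$, we get $S_{ja}\approx0$. The first sum therefore drops out of \eqref{pointwise}. The coefficient of $\epsilon_0^2\epsilon_1\cdots\epsilon_n$, with only $v_1(t)\ne0$, then gives $C_{jk}\approx0$.

\emph{(b)$\Rightarrow$(d) and the last assertion.} Under (b) we have $I\approx0$, and $\partial_ky\approx\cD_ky$ for all $y\in\cT$. So $F(K)\approx0$ by \eqref{flat}. Any two paths with the same ends are linearly homotopic. By Lemma \ref{stokes}, the series $U_K$ inside $\Psi$ thus depends only on the ends of the path, and we write it as $U_K(t,t')$. Define
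\[
(T(t',t'')\Psi)[y_1(t_1)\cdots y_n(t_n)]=\Psi\big[U_K(t',t_1)\rho(y_1)(t_1)U_K(t_1,t_2)\cdots\rho(y_n)(t_n)U_K(t_n,t'')\big]\,.
\]
Using straight segments, we see that this is smooth. By \eqref{T}, it restricts to $T_\gamma\Psi_\gamma$ on every path from $t''$ to $t'$.

It also satisfies (b). It vanishes on insertions of $I$, because $\rho$ preserves $I$. Differentiating it in $t_i^k$ replaces $\rho(y_i)$ by $\cD_k\rho(y_i)-[K^{(k)},\rho(y_i)]$, which is $\rho(\cD_ky_i)$ modulo $I$ by \eqref{cov}. We may therefore iterate the construction, and (d) follows. Any ordered list of points lies on some path from $t''$ to $t'$, so \eqref{rtt} and \eqref{qdet} pass from $T_\gamma$ to $T(t',t'')$.

\emph{(d)$\Rightarrow$(c)} is trivial.

\emph{(c)$\Rightarrow$(b).} Let $(\mathbf T,\mathbf K)$ be either $(T,K)$ or $(T_1T_2,K_{12})$. We first show that $F(\mathbf K)\approx0$. Take a path through $t$ in the direction $t^k$, and cut it at $t$ into a later part $\gamma'$ and an earlier part $\gamma''$. For ordered insertions $\mathbf y'$ on $\gamma'$ and $\mathbf y''$ on $\gamma''$, put
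\[
\Phi[\mathbf y';\mathbf y'']=\Psi[\mathbf y'\,F_{jk}(\mathbf K)(t)\,\mathbf y'']\,.
\]
Vary the path near $t$ in the direction $t^j$, away from the insertions. Condition (c), Lemma \ref{stokes} and continuity give
\[
\sum_{\beta,\beta'}(\mathbf T_{\gamma'})_{\alpha\beta}\,(\mathbf T_{\gamma''})_{\beta'\alpha'}\,\Phi_{\beta\beta'}=0\qquad\text{for all }\alpha,\alpha'\,,
\]
where the two operators act on the variables $\mathbf y'$ and $\mathbf y''$ respectively. By \eqref{qdet}, $\mathbf T$ and its transpose have left inverses. Hence $\Phi=0$. Since $\gamma'$ and $\gamma''$ may pass through arbitrary points, $F(\mathbf K)\approx0$.

The only nonzero entry of $F_{jk}(K)$ is the $(2,1)$ entry,
\[
\partial_j\theta^{(k)}-\partial_k\theta^{(j)}-\lambda^k\theta^{(j)}+\lambda^j\theta^{(k)}\,.
\]
For $k=j+a$, its coefficient of $\lambda^j$ is $S_{ja}$. So $S_{ja}\approx0$, and we may replace $\partial_j$ by $\cD_j$ everywhere.

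After this replacement $F(K)$ vanishes in $\cT$, because it is linear in the letters and lies in $I$ by \eqref{flat}. Expanding the curvature of $K_{12}=K_2+\rho_2(K_1)$, we find
\[
F_{jk}(K_{12})=E_{21}\otimes\Big(\cE_j\big(\theta^{(k)}(\lambda)\big)-\cE_k\big(\theta^{(j)}(\lambda)\big)\Big)\,,
\]
where $\cE$ is taken with spectral parameter $\mu$. For $k=j+b$, the coefficient of $\lambda^j$ gives $\cE_j(u_b)\approx0$.

Take $j\ge1$ and $\mu=0$, so that $K^{(j)}=u_jE_{21}$. The diagonal entries of $\rho(u_b)$ are $u_b\pm\hbar u_{b-1}$, and the $(2,1)$ entry of every $\rho(u_a)$ is a symmetric quadratic expression. Hence the $(2,1)$ entry of $\cE_j(u_b)$ equals $-C_{jb}$ plus a symmetric quadratic expression. That expression lies in $I$ by \eqref{cov}. The quadratic part of $I$ is spanned by the $C_{ab}$ with $a<b$, whose antisymmetric parts are independent, so the expression is zero. Therefore $C_{jb}\approx0$.\qed

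\subsection{Proof of Theorem \ref{general}}\label{pgen}

Let $Y_\hbar$ be the Yangian of $\g$. It is a graded Hopf algebra over $\C[\hbar]$ which deforms $U(\g[z])$, with shift automorphisms $\tau_s$. Let $x^\pm_{\alpha,n}$ be its root vectors, generating the subalgebras $Y^\pm$, and let $h_{i,n}$ be its logarithmic Cartan generators (denoted $t_{i,n}$ in \cite{GTW}). We use two published results.
\begin{itemize}
\item[(Y1)] \cite[Section 3]{KWWY}, \cite[Appendix A]{FT}. The ordered monomials in $x^\pm_{\alpha,n}$, $h_{i,n}$ are a basis of $Y_\hbar$. Those in $\hbar x^\pm_{\alpha,n}$, $\hbar h_{i,n}$ are a basis of a Hopf subalgebra $Y$. With the bracket $\hbar^{-1}[\,,]$, the quotient $Y/\hbar Y$ is the algebra of functions on the Poisson-Lie group $G_-$ dual to $\g[z]$. We fix the sign of $\hbar$ so that, for a lift of $X\in\g[z]$, the function $\hbar X$ has differential $-X$ at the identity. If two functions have differentials $\langle\xi,\varphi^{-1}\delta\varphi\rangle$ and $\langle\eta,\varphi^{-1}\delta\varphi\rangle$ at $\varphi$, with $\xi,\eta\in\g[z]$, their bracket at $\varphi$ is $\langle(\Ad_\varphi\xi)_+,\Ad_\varphi\eta\rangle$.
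\item[(Y2)] \cite[Sections 2--4]{GTW}. The $h_{i,n}$ commute, $[h_{i,n},Y^\pm]\subset Y^\pm$, and $[h_{i,1},x^+_{\alpha_i,n}]=(\alpha_i,\alpha_i)x^+_{\alpha_i,n+1}$. There is a series $\mathcal R^-(s)\in(Y^-\otimes Y^+)[[s^{-1}]]$, with constant term $1$, that conjugates $(\tau_s\otimes1)\Delta$ into the deformed Drinfeld coproduct. The latter sends $h=h_{i,n}$ to $\tau_s(h)\otimes1+1\otimes h$.
\end{itemize}

\emph{Construction.} By (Y2), the polynomial $(\tau_s\otimes1)\Delta(h)-\tau_s(h)\otimes1-1\otimes h$ has coefficients in $Y^-\otimes Y^+$. Setting $s=0$, we get $\Delta(h)-1\otimes h\in Y_\hbar\otimes Y^+$. So commutators with $\Delta(h_{i,1})$ preserve $Y_\hbar\otimes Y^+$. Since the $x^+_{\alpha_i,0}$ are primitive, it follows that $\Delta(Y^+)\subset Y_\hbar\otimes Y^+$.

Put $u_{(\alpha,n)}=\hbar x^+_{\alpha,n}$ and $\cA=Y\cap Y^+$. Let $\ell_\xi$ be the linear combination of the $\hbar h_{i,n}$ whose differential at the identity is $\xi$. Comparing the bases in (Y1), we obtain
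\begin{equation}\label{coideal}
\Delta(\cA)\subset Y\otimes\cA\,,\qquad\Delta(\ell_\xi)-1\otimes\ell_\xi\in Y\otimes\cA\,,\qquad[\cA,\cA]+[\ell_\xi,\cA]\subset\hbar\cA\,.
\end{equation}
The grading and the shift turn $V$ into a homomorphism $\pi_\lambda:Y_\hbar\to\End V[\lambda,\hbar]$, which modulo $\hbar$ is evaluation at $z=\lambda$. It maps the augmentation ideal of $Y$ to multiples of $\hbar$. Put $\rho=(\pi_\lambda\otimes1)\Delta$ and
\[
\hbar X_a=u_a-\rho(u_a)\,,\qquad\hbar K^{(\xi)}=\ell_\xi-\rho(\ell_\xi)\,,\qquad\hbar\cD_\xi u_a=[\ell_\xi,u_a]\,,\qquad\hbar c_{ab}=[u_a,u_b]\,.
\]
By \eqref{coideal} these elements have entries in $\cA$, and we lift them to $\cT$ using ordered monomials. The relations $C_{ab}=[u_a,u_b]-\hbar c_{ab}$ allow any word to be ordered. So $\cA=\cT[\hbar]/I$, where $I$ is the ideal they generate.

\emph{Proof of (1).} Let $\mathfrak n_+$ be the sum of the positive root spaces, and translate differentials to the identity from the left. By \eqref{coideal} and the grading, $\delta u_{(\alpha,n)}$ becomes a root vector of $\alpha$ times $z^n$, plus an element of $\mathfrak n_+[z]$ of lower degree. So the $\delta u_a$ give a basis of $\mathfrak n_+[z]$ at every point of $G_-$. In the same way, $\delta\ell_\xi$ becomes an element of $\xi+\mathfrak n_+[z]$. Hence there are unique functions $p_a^{(\xi)}$, finitely many of them nonzero, with
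\begin{equation}\label{oneform}
\langle\xi,\varphi^{-1}\delta\varphi\rangle=\delta\ell_\xi+\sum_ap_a^{(\xi)}\delta u_a\,.
\end{equation}
Freeze the $p_a^{(\xi)}$ at their values at $\varphi$, and put $\Xi_\xi=\ell_\xi+\sum_ap_a^{(\xi)}u_a$. Its differential at $\varphi$ is \eqref{oneform}. The two expressions in (1) are $\hbar^{-1}(\Xi_\xi-\rho(\Xi_\xi))$ and $\hbar^{-1}[\Xi_\xi,\Xi_\eta]$. By (Y1), the second one reduces to $H_{\xi\eta}$.

For the first one, let $e^m$ and $e_m$ be dual bases of $\g[z]$ and $z^{-1}\g[[z^{-1}]]$. Modulo $\hbar^2Y_\hbar$, an element of the augmentation ideal of $Y$ equals $-\hbar$ times its differential at the identity. So at $\hbar=0$, the element $\hbar^{-1}(y-\rho(y))$ is the sum over $m$ of $\pi_\lambda(e^m)$ times the derivative of $y$ along $\delta\varphi=e_m\varphi$. For $y=\Xi_\xi$ this is $\sum_m\pi_\lambda(e^m)\langle e_m,\Ad_\varphi\xi\rangle=W^{(\xi)}(\lambda)$.

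\emph{Proof of (2).} The map $\rho$ preserves weights, $K$ has weight zero, and $V$ has finitely many weights. So \eqref{T} defines operators on $\cF$. They preserve $\cF^0$ because $\rho$ preserves $I$. By coassociativity, $\rho_{12}$ and $\rho_{21}$ are the maps $\rho$ attached to $V(\lambda)\otimes V'(\mu)$ with the coproducts $\Delta$ and $\Delta^{\rm op}$. Moreover $\hbar K_{12}^{(\xi)}=\ell_\xi-\rho_{12}(\ell_\xi)$, and similarly for $K_{21}$. So \eqref{local} holds modulo $I$, and Lemma \ref{product} gives \eqref{rtt} on $\cF^0$.

For density, let $f_a$ be the linear form on $\cA$ that extracts the coefficient of $u_a$ in the ordered basis, and let $|a|$ be the height of the root in $a$. Let $0\le\chi\le1$ be continuous and supported inside an interval $J$. Since the $C_{ab}$ are homogeneous for the height,
\[
\psi[u_{a_1}(s_1)\cdots u_{a_n}(s_n)]=f_a(u_{a_1}\cdots u_{a_n})\prod_i\chi(s_i)^{|a_i|}
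\]
defines an element of $\cF^0$. Its one-particle part is $\chi^{|a|}$ in the component $a$. Its other components are bounded and supported in $J^n$, with $2\le n\le|a|$. Cut an interval into $m$ equal pieces and add the corresponding vectors, with each $\chi$ close to the indicator of its piece. The components with $n\ge2$ have norm $O(m^{-1/2})$, so the sum approximates the one-particle indicator of the interval. Products of such vectors over disjoint intervals lie in $\cF^0$. They approximate the products of indicators of disjoint intervals, which together with the vacuum span a dense subspace.

\emph{Proof of (3).} Equations \eqref{ell} hold by construction, and hence so do \eqref{flat} and \eqref{cov}. Identity \eqref{defect} holds by the definition of $\Lag$. The proofs of (b)$\Rightarrow$(a) and (b)$\Rightarrow$(d) in Appendix \ref{pZCE} use nothing else. The proof of (a)$\Rightarrow$(b) applies as well: we now choose the forms $p_a$ freely near each point, and so isolate each $S_{\xi a}$ and then each $C_{ab}$.\qed

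\end{document}
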